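\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,a4wide}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\spec}{\mathrm{spec}}
\newcommand{\HS}{\mathscr{J}^2}
\newcommand{\slim}{\operatorname*{s-lim}}
\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Theoreme}{Theorem}
\newtheorem{Corollarye}{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Scattering theory with control on only one metric]{Scattering theory with control on only one metric, for functions and differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The integral criterion of G\"uneysu and Thalmaier for the existence and completeness of the wave operators of two complete Riemannian metrics requires quasi-isometry, together with control on the Ricci curvature and the heat kernel of both metrics. We show that it suffices to control one of the metrics, which may even be chosen point by point. Both are needed only where their deviation exceeds a constant, and quasi-isometry can be dropped. The new criterion also contains that of Hempel, Post and Weder, and it extends to Hodge Laplacians in every degree while using only the zeroth order deviation of the metrics. We prove that the power of the curvature in its heat kernel weight is optimal. As an application, the absolutely continuous spectra of all Hodge Laplacians are preserved by a Ricci flow of bounded curvature, under an integrability condition on the initial metric alone.
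\end{abstract}

\maketitle

\section{Introduction}

Let $H_g\geq0$ be the Laplace--Beltrami operator of a complete noncompact Riemannian manifold $(M,g)$ of dimension $m$. Its absolutely continuous spectrum $\spec_{\ac}(H_g)$ describes quantum particles which escape to infinity, and it can rarely be computed directly. One therefore compares $g$ with a second metric $h$. Given an identification $J:L^2(M,g)\to L^2(M,h)$, one asks whether the wave operators
$$
W_\pm(H_h,H_g,J)=\slim_{t\to\pm\infty}e^{itH_h}Je^{-itH_g}P_{\ac}(H_g)
$$
exist and are \emph{complete}, by which we mean that they map $\Ran P_{\ac}(H_g)$ isometrically onto $\Ran P_{\ac}(H_h)$. If so, the absolutely continuous parts of $H_g$ and $H_h$ are unitarily equivalent.

M\"uller and Salomonsen \cite{MS} gave a coordinate free criterion for metrics of bounded curvature which are close to second order. Hempel, Post and Weder \cite{HPW} showed that a zeroth order deviation $\delta_{g,h}:M\to[0,\infty)$ is enough. For quasi-isometric metrics their condition is
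\begin{equation}\label{hpw}
\int\delta_{g,h}\,r_0^{-(m+2)}\,d\mu_g<\infty,
\end{equation}
where $r_0:M\to(0,1]$ is such that, for both metrics, the injectivity radius is at least $r_0(x)$ and the Ricci curvature at least $-r_0(x)^{-2}$ on the ball of radius $r_0(x)$ about $x$. G\"uneysu and Thalmaier \cite{GT} removed the injectivity radius. Let $-K_j(x)\leq0$ be the best nonpositive lower bound for $\Ric_j$ on $B_j(x,1/2)$, and let $P^j_s(x,y)$ be the heat kernel. Their main theorem is the following.\smallskip

\emph{The wave operators exist and are complete, if $g$ and $h$ are quasi-isometric and for some $s>0$}
\begin{equation}\label{gt}
\int\delta_{g,h}(x)\,(1+K_j(x))\sup_{y}P^j_s(x,y)\,d\mu_j(x)<\infty\quad\text{\emph{for $j=g$ and for $j=h$.}}
\end{equation}

To our knowledge, \eqref{hpw} and \eqref{gt} are still the best criteria for functions on general manifolds. For differential forms, Bei, G\"uneysu and M\"uller \cite{BGM} treat conformal perturbations, and Baumgarth \cite{Ba} treats quasi-isometric metrics whose Weitzenb\"ock curvatures are both in the Kato class. These two results also involve a first order deviation of the metrics, as does the one of Boldt and G\"uneysu \cite{BG} for Dirac operators.

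In applications one understands $g$ and knows little about $h$. Then \eqref{hpw} and \eqref{gt} are not really conditions of order zero, because the curvature of $h$ contains two derivatives of the perturbation. They do not even cover all metrics on $\IR^m$ which are quasi-isometric to the Euclidean one and differ from it by an integrable tensor.

To state our result for functions, let $r_j(x)$ be the largest $r\leq1$ with $\Ric_j\geq-r^{-2}$ on $B_j(x,r)$, and set
$$
w_j(x)=\min\big\{r_j(x)^{-2}P^j_s(x,x),\ \mu_j\big(B_j(x,r_j(x))\big)^{-1}\big\}.
$$
Up to constants, $w_j$ is at most the weight in \eqref{hpw} and at most the weight in \eqref{gt}. Theorem \ref{main} contains the following statement.\smallskip

\emph{The wave operators exist and are complete, if $g$ and $h$ are quasi-isometric and}
$$
\int\delta_{g,h}\,\min\{w_g,w_h\}\,d\mu_g<\infty.
$$

In particular, either one of the two conditions in \eqref{gt} suffices. The full theorem goes further in two ways. It allows metrics which are not quasi-isometric, provided both weights are used on the set where the deviation is large. It also holds for $k$-forms, with a volume weight and without any first order deviation. Two counterexamples (Theorem \ref{sharp}) show that $r_j^{-2}$ cannot be replaced by $r_j^{-\alpha}$ with $\alpha<2$, and that the second weight cannot be omitted where the deviation is large. On the other hand, curvature disappears entirely if $\delta_{g,h}$ is replaced by its local supremum (Corollary \ref{free}).

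As in \cite{HPW,GT}, we factor the perturbation into two Hilbert--Schmidt operators, one for each metric. In those papers each factor is estimated using the geometry of its own metric. The new point here is that \emph{one factor is Hilbert--Schmidt as soon as the other one is} (Lemma \ref{transfer}). To see this we pass to a first order system on which a change of metric acts by multiplication, a classical device in the scattering theory of inhomogeneous media \cite{RS1,Ya}. We then solve an operator equation between separated parts of the two spectra, in the spirit of Davis and Kahan \cite{DK}.

Finally, the spectral stability results for the Ricci flow in \cite{GT,Ba} assume integrability of the curvature along the whole flow. In the setting of Shi's existence theorem \cite{Shi} we only need the initial data (Corollary \ref{flow}).\smallskip

\emph{Along a complete Ricci flow $(g_t)_{t\in[0,T]}$ of bounded curvature with
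$$
\int|\Ric_{g_0}|(x)\,\mu_{g_0}(B_{g_0}(x,1))^{-1}\,d\mu_{g_0}(x)<\infty,
$$
the absolutely continuous spectrum of the Hodge Laplacian is constant in every degree.}

\section{Main results}

Throughout, $M$ is a connected manifold without boundary, $m=\dim M\geq2$, and all metrics are smooth and geodesically complete. Forms are complex-valued. For a metric $j$ we write $\mu_j$ for the volume measure, $B_j(x,r)$ for the open balls and $\mu_j(x,r)$ for their volumes. The letters $c,C$ denote positive constants.

Let $d_j$ be the closure, in the $L^2$-spaces $\Omega^k_{L^2}(M,j)$, of the exterior derivative on smooth compactly supported forms. By completeness these forms are also a core for $d_j^*$ and for the Hodge Laplacian $H^k_j=d_j^*d_j+d_jd_j^*$ (cf.\ \cite{Str}). We have $H_j^k=\nabla^*\nabla+\mathscr R^k_j$, with $\mathscr R^0_j=0$ and $\mathscr R^1_j=\Ric_j$. The kernel of $\exp(-sH^k_j)$ is denoted by $P^{j,k}_s(x,y)$, and the index $k=0$ is usually omitted.

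Given two metrics $g,h$, define a positive endomorphism $\mathscr A$ of $T^*M$ by $h^*(\alpha,\beta)=g^*(\mathscr A\alpha,\beta)$, and put
$$
\eta(x)=\eta_{g,h}(x):=\exp\Big(\frac m2\max_{\lambda\in\spec(\mathscr A(x))}|\log\lambda|\Big)-1,\qquad \delta_{g,h}:=\frac{\eta}{\sqrt{1+\eta}}.
$$
Both functions are symmetric in $(g,h)$, and $\delta_{g,h}$ is the deviation used in \cite{HPW,GT}. The metrics are quasi-isometric, written $g\sim h$, precisely when $\eta$ is bounded. In that case $\eta$ and $\delta_{g,h}$ are comparable.

With $\mathscr B_k:=(\det\mathscr A)^{-1/2}\bigwedge^k\mathscr A$, the scalar product of $\Omega^k_{L^2}(M,h)$ is $\int(\alpha,\mathscr B_k\beta)_g\,d\mu_g$. The eigenvalues of $\mathscr B_k$ have the form $\prod_{i=1}^m\lambda_i^{\pm1/2}$, where the $\lambda_i$ are those of $\mathscr A$. Hence
\begin{equation}\label{Bbound}
(1+\eta)^{-1}\leq\mathscr B_k\leq1+\eta.
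\end{equation}
The operator
$$
U_{g,h}:\Omega^k_{L^2}(M,g)\longrightarrow\Omega^k_{L^2}(M,h),\qquad\alpha\longmapsto\mathscr B_k^{-1/2}\alpha
$$
is always unitary, with inverse $U_{h,g}$. If $g\sim h$, we also have the bounded identification $I_{g,h}\alpha=\alpha$.

Let $r_{j,k}(x)$ be the largest $r\in(0,1]$ such that, on $B_j(x,r)$,
$$
\Ric_j\geq-r^{-2}\quad\text{and}\quad\mathscr R^l_j\geq-r^{-2}\ \text{ for all degrees $l$ with }|l-k|\leq1.
$$
This is a positive $1$-Lipschitz function, and $r_j:=r_{j,0}$ involves only the Ricci curvature. For a fixed $s>0$ our weights are
\begin{align*}
w_{j,0}(x)&:=\min\big\{r_j(x)^{-2}P^j_s(x,x),\ \mu_j(x,r_j(x))^{-1}\big\},\\
w_{j,k}(x)&:=\mu_j(x,r_{j,k}(x))^{-1}\qquad(1\leq k\leq m).
\end{align*}

\begin{Theoreme}\label{main}
Let $g,h$ be complete metrics on $M$ and let $0\leq k\leq m$. Suppose that for some $s>0$ and some $C_0>0$,
\begin{equation}\label{crit}
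\int_{\{\eta\leq C_0\}}\eta\,\min\{w_{g,k},w_{h,k}\}\,d\mu_g+\sum_{j\in\{g,h\}}\int_{\{\eta>C_0\}}\eta\,w_{j,k}\,d\mu_j<\infty.
\end{equation}
Then $W_\pm(H^k_h,H^k_g,U_{g,h})$ exist and are complete. In particular, $\spec_{\ac}(H^k_g)=\spec_{\ac}(H^k_h)$.

If $g\sim h$, then \eqref{crit} follows from
$$
\int\delta_{g,h}\min\{w_{g,k},w_{h,k}\}\,d\mu_g<\infty,
$$
and $W_\pm(H^k_h,H^k_g,I_{g,h})$ exist and are equal to $W_\pm(H^k_h,H^k_g,U_{g,h})$.
\end{Theoreme}

\begin{Remark}
The case $k=0$ contains both \eqref{hpw} and \eqref{gt}. Indeed, $r_j\geq\min\{1/2,K_j^{-1/2}\}$, so that
$$
w_{j,0}(x)\leq(4+K_j(x))\sup_yP^j_s(x,y).
$$
In the situation of \eqref{hpw} one has $r_j\geq r_0$, and the harmonic radius is at least $cr_0$ \cite[Section 2.4]{HPW}. Thus $\mu_j(x,r_j(x))\geq cr_0(x)^m$ and $w_{j,0}\leq Cr_0^{-m}$. So the exponent $m+2$ in \eqref{hpw} improves to $m$, and $r_0$ need only be adapted to one metric.
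\end{Remark}

Under global curvature bounds for one metric, the criterion becomes very simple.

\begin{Corollarye}\label{lower}
Let $g\sim h$, let $\Ric_g$ be bounded from below, and suppose
$$
\int\delta_{g,h}(x)\,\mu_g(x,1)^{-1}\,d\mu_g(x)<\infty.
$$
Then the conclusions of Theorem \ref{main} hold for $k=0$. They hold for a given $k\geq1$ if, in addition, $\mathscr R^l_g$ is bounded from below for $|l-k|\leq1$.
\end{Corollarye}

\begin{proof}
We have $\inf r_{g,k}>0$, so the Bishop--Gromov inequality gives $w_{g,k}(x)\leq C\mu_g(x,1)^{-1}$.
\end{proof}

\begin{Example}
If $g$ is the Euclidean metric, Corollary \ref{lower} applies in all degrees to every $h\sim g$ with $h-g\in L^1(\IR^m)$. For instance, take $m=2$ and $h=e^{2\phi}g$ with $\phi(x)=(1+|x|^2)^{-3/2}\sin|x|^4$. The curvature of $h$ is $16|x|^3\sin|x|^4+O(|x|)$, so $K_h(x)$ and $r_h(x)^{-2}$ are at least $c|x|^3$ for large $|x|$. Moreover $\delta_{g,h}=2\sinh|\phi|$, and $\inf_xP^h_s(x,x)>0$ by uniform ellipticity. Hence both \eqref{hpw} and \eqref{gt} fail.
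\end{Example}

\begin{Corollarye}\label{flow}
Let $(g_t)_{t\in[0,T]}$, $T>0$, be a smooth solution of $\partial_tg_t=-2\Ric_{g_t}$ such that $g_0$ is complete and the curvature tensor is bounded on $M\times[0,T]$. If
$$
\int|\Ric_{g_0}|(x)\,\mu_{g_0}(x,1)^{-1}\,d\mu_{g_0}(x)<\infty,
$$
then the conclusions of Theorem \ref{main} hold for $(g_0,g_t)$, for all $t\in[0,T]$ and all $k$.
\end{Corollarye}

\begin{proof}
Put $v_t=|\Ric_{g_t}|_{g_t}$ and $q=\mu_{g_0}(\cdot,1)^{-1}$. Integrating the flow equation shows that the $g_t$ are uniformly quasi-isometric and that $\delta_{g_0,g_t}\leq C\int_0^Tv_\tau\,d\tau$. By Corollary \ref{lower} it suffices to prove
\begin{equation}\label{goal}
\sup_{t\in[0,T]}\int v_t\,q\,d\mu_{g_0}\leq C\int v_0\,q\,d\mu_{g_0}.
\end{equation}
The evolution equation of the Ricci tensor gives $(\partial_t-\Delta_{g_t})v_t^2\leq-2|\nabla\Ric_{g_t}|^2+Cv_t^2$. Therefore $(\partial_t-\Delta_{g_t})\sqrt{v_t^2+\varepsilon}\leq C\sqrt{v_t^2+\varepsilon}$. Integrating against $0\leq\psi\in C_c^\infty(M)$ and letting $\varepsilon\to0$, we get
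\begin{equation}\label{weak}
\int v_t\psi\,d\mu_{g_t}\leq\int v_0\psi\,d\mu_{g_0}+C\int_0^t\!\!\int v_\tau\big(\psi+|\Delta_{g_\tau}\psi|\big)\,d\mu_{g_\tau}\,d\tau.
\end{equation}

By Shi's estimates $|\nabla^i\mathrm{Rm}_{g_t}|\leq C_it^{-i/2}$ \cite{Shi}, all derivatives of the curvature of $g_T$ are bounded, and $|\nabla^{g_t}-\nabla^{g_T}|\leq C\int_0^T\tau^{-1/2}d\tau$. Consider the Greene--Wu convolution \cite{GW} with respect to $g_T$,
$$
\mathscr Kf(x)=\int_{T_xM}\chi(|\xi|)f(\exp_x\xi)\,d\xi,
$$
where $\chi\geq0$ is smooth, equals $1$ near $0$, and has sufficiently small support. This operation commutes with local isometries. On a ball of fixed radius in $T_xM$, the metric $\exp_x^*g_T$ is uniformly equivalent to the Euclidean one and has uniformly bounded derivatives. There $\mathscr K$ has a smooth kernel with uniformly bounded derivatives. Consequently $\mathscr Kf$ is smooth for bounded Borel $f$, and
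\begin{equation}\label{smooth}
|\mathscr Kf(x)|+|\Delta_{g_t}\mathscr Kf(x)|\leq C\sup_{B_{g_0}(x,1)}|f|\qquad(t\in[0,T]).
\end{equation}

Fix $o\in M$ and let $q_n=\min\{q,\,n\exp(-a\operatorname{dist}_{g_0}(o,\cdot))\}$. By volume comparison, $q_n$ is integrable for a large fixed $a$, and $q_n(y)\leq Cq_n(x)$ for $y\in B_{g_0}(x,1)$, uniformly in $n$. In particular $\mathscr Kq_n\geq cq_n$. Insert $\psi=\mathscr K(1_Bq_n)$ in \eqref{weak}, use \eqref{smooth}, and let the ball $B$ exhaust $M$. The functions $f_n(t)=\int v_tq_n\,d\mu_{g_0}$ are bounded, and we obtain
$$
f_n(t)\leq Cf_n(0)+C\int_0^tf_n(\tau)\,d\tau
$$
with $C$ independent of $n$. Gronwall's lemma and $q_n\uparrow q$ give \eqref{goal}.
\end{proof}

Theorem \ref{main} is the explicit form of a criterion in terms of local densities of states. For $R\geq1$ let
$$
\mathscr E_{j,k}(R):=\Ran1_{[R^{-2},R^2]}(H^k_j).
$$
By elliptic regularity this space consists of smooth forms, and $\omega\mapsto(\omega,d\omega,d_j^*\omega)(x)$ is bounded on it for each $x$. We denote the squared Hilbert--Schmidt norm of this map by
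$$
e_{j,k}(x,R):=\sum_n\big(|\omega_n(x)|_j^2+|d\omega_n(x)|_j^2+|d_j^*\omega_n(x)|_j^2\big),
$$
where $(\omega_n)$ is any orthonormal basis of $\mathscr E_{j,k}(R)$.

\begin{Theoreme}\label{spectral}
Let $M=M_g\cup M_h$ with Borel sets $M_g,M_h$ such that $\eta$ is bounded outside $M_g\cap M_h$. If
$$
\int_{M_j}\eta(x)\,e_{j,k}(x,R)\,d\mu_j(x)<\infty\qquad\text{for all $R\geq1$ and }j\in\{g,h\},
$$
then $W_\pm(H^k_h,H^k_g,U_{g,h})$ exist and are complete. If $g\sim h$, they coincide with $W_\pm(H^k_h,H^k_g,I_{g,h})$.
\end{Theoreme}

\begin{Theoreme}\label{density}
For every complete metric $j$ one has $e_{j,k}(x,R)\leq C\,w_{j,k}(x)$, where $C$ depends only on $m$, $R$ and $s$.
\end{Theoreme}

For $g\sim h$ one may take $M_h=\emptyset$ in Theorem \ref{spectral}. This also leads to a criterion without curvature, which is a geometric relative of Yafaev's theorem \cite{Ya} on perturbations of order $|x|^{-m-\varepsilon}$ of media in $\IR^m$.

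\begin{Corollarye}\label{free}
Let $g\sim h$, and suppose that for some $\varepsilon,s>0$ the function $\delta^*(x)=\sup_{B_g(x,\varepsilon)}\delta_{g,h}$ satisfies
$$
\int\delta^*(x)\operatorname{tr}P^{g,k}_s(x,x)\,d\mu_g(x)<\infty.
$$
Then the conclusions of Theorem \ref{main} hold in degree $k$.
\end{Corollarye}

\begin{proof}
All objects refer to $g$. The function
$$
\phi(x)=\sup_y\delta_{g,h}(y)^{1/2}\big(1-2\operatorname{dist}(x,y)/\varepsilon\big)_+
$$
is bounded and Lipschitz, with $\delta_{g,h}\leq\phi^2\leq\delta^*$ and $|d\phi|^2\leq4\varepsilon^{-2}\delta^*$ almost everywhere. Let $\mathscr D=d+d^*$ and $\omega\in\mathscr E_{g,k}(R)$. From $\langle\mathscr D(\phi^2\omega),\mathscr D\omega\rangle=\langle\phi^2\omega,H^k\omega\rangle$ and Cauchy--Schwarz we get the Caccioppoli inequality
$$
\|\phi\,d\omega\|^2+\|\phi\,d^*\omega\|^2=\|\phi\mathscr D\omega\|^2\leq\|\phi\omega\|^2+\|\phi H^k\omega\|^2+4\big\||d\phi|\,\omega\big\|^2.
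$$
Sum this over an orthonormal basis, and use
$$
\sum_n\big(|\omega_n(x)|^2+|H^k\omega_n(x)|^2\big)\leq(1+R^4)e^{sR^2}\operatorname{tr}P^{g,k}_s(x,x).
$$
It follows that $\int\delta_{g,h}\,e_{g,k}(\cdot,R)\,d\mu_g<\infty$, and Theorem \ref{spectral} applies.
\end{proof}

Our last result shows the limits of further improvement, already for functions. Let $\mathbb T=\IR/2\pi\mathbb Z$.

\begin{Theoreme}\label{sharp}
\emph{(a)} For every $m\geq2$ there are complete metrics $g\sim h$ on $\IR\times\mathbb T^{m-1}$ with $\spec_{\ac}(H_g)\neq\spec_{\ac}(H_h)$, although
$$
\int\delta_{g,h}(x)\,r_j(x)^{-\alpha}\sup_yP^j_s(x,y)\,d\mu_j(x)<\infty
$$
for all $\alpha<2$, all $s>0$ and both $j\in\{g,h\}$.

\emph{(b)} There are complete metrics $g,h$ on $\IR\times\mathbb T$ such that $\int\eta\,w_{g,0}\,d\mu_g<\infty$ for all $s>0$, while $\spec_{\ac}(H_g)=\emptyset\neq\spec_{\ac}(H_h)$.
\end{Theoreme}

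The case $\alpha=0$ of (a) also shows that $\delta^*$ cannot be replaced by $\delta_{g,h}$ in Corollary \ref{free}.

\section{Proof of Theorem \ref{density}}

We use two classical local estimates. Suppose that a complete $n$-manifold satisfies $\Ric\geq-r^{-2}$ on $B(x,r)$.
\begin{itemize}
\item (Li--Yau \cite[Theorem 1.2]{LY}.) Every positive solution $u$ of the heat equation for $t>0$ satisfies, at the point $x$,
\begin{equation}\label{LY}
|du|^2\leq2u\,\partial_tu+C_n(r^{-2}+t^{-1})u^2.
\end{equation}
\item (Li--Schoen \cite{LS}, see also \cite[Theorem 7.2]{Li}.) Every subharmonic $f\geq0$ on $B(x,r)$ satisfies
\begin{equation}\label{LS}
f(x)^2\leq\frac{C_n}{\mu(x,r)}\int_{B(x,r)}f^2\,d\mu.
\end{equation}
\end{itemize}

\begin{proof}[Proof of Theorem \ref{density}]
We drop the index $j$.

\emph{The heat kernel bound.} Let $k=0$, $r=r_j(x)$ and $t=s/2$. The map $(t,x)\mapsto P_t(x,\cdot)\in L^2(M)$ is smooth \cite[Chapter 7]{Gr}, and
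$$
\|P_t(x,\cdot)\|^2=P_s(x,x),\qquad\langle P_t(x,\cdot),\partial_tP_t(x,\cdot)\rangle=-\langle P_t(x,\cdot),HP_t(x,\cdot)\rangle\leq0.
$$
Applying \eqref{LY} to $u=P_\cdot(\cdot,y)$ and integrating in $y$ therefore gives
$$
\int\big(P_t(x,y)^2+|d_xP_t(x,y)|^2\big)\,d\mu(y)\leq Cr^{-2}P_s(x,x).
$$
The left side is the squared Hilbert--Schmidt norm of $f\mapsto(e^{-tH}f,de^{-tH}f)(x)$. As $e^{tH}$ has norm at most $e^{tR^2}$ on $\mathscr E_0(R)$, we obtain $e_0(x,R)\leq Cr^{-2}P_s(x,x)$.

\emph{The volume bound.} Let $k$ be arbitrary, $r=r_{j,k}(x)$, $|l-k|\leq1$ and $\omega\in\mathscr E_l(R)$. We use the familiar trick of adding a variable, and set
$$
\widetilde\omega(\cdot,t)=\cosh\big(t\sqrt{H^l+r^{-2}}\big)\omega,\qquad t\in\IR.
$$
This is smooth on $M\times\IR$ and satisfies $(\partial_t^2-\nabla^*\nabla)\widetilde\omega=(\mathscr R^l+r^{-2})\widetilde\omega$. On $B(x,r)\times\IR$ it follows that
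$$
\tfrac12(\partial_t^2+\Delta)|\widetilde\omega|^2\geq|\partial_t\widetilde\omega|^2+|\nabla\widetilde\omega|^2,
$$
so $(|\widetilde\omega|^2+\varepsilon)^{1/2}$ is subharmonic there. The ball of radius $r$ about $(x,0)$ lies in $B(x,r)\times(-r,r)$ and contains $B(x,r/2)\times(-r/2,r/2)$. By Bishop--Gromov its volume is at least $cr\mu(x,r)$. Applying \eqref{LS} on $M\times\IR$ and letting $\varepsilon\to0$, we find
$$
|\omega(x)|^2\leq\frac{C}{r\mu(x,r)}\int_{-r}^r\|\widetilde\omega(\cdot,t)\|^2dt\leq\frac{2C\cosh^2\sqrt{R^2+1}}{\mu(x,r)}\,\|\omega\|^2.
$$
The operators $d$ and $d^*$ map $\mathscr E_k(R)$ to $\mathscr E_{k\pm1}(R)$ with norm at most $R$. So the map defining $e_k(x,R)$ has squared operator norm at most $C\mu(x,r)^{-1}$. Its rank is at most $2^m$, which gives $e_k(x,R)\leq C\mu(x,r)^{-1}$.
\end{proof}

\section{Proof of Theorems \ref{spectral} and \ref{main}}

Fix $l\in\{0,\dots,m-1\}$. The operator
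$$
D_j=\begin{pmatrix}0&d_j^*\\d_j&0\end{pmatrix}\quad\text{in }\Omega^l_{L^2}(M,j)\oplus\Omega^{l+1}_{L^2}(M,j)
$$
is self-adjoint, and $D_j^2=d_j^*d_j\oplus d_jd_j^*$. We work in $\mathscr H=\Omega^l_{L^2}(M,g)\oplus\Omega^{l+1}_{L^2}(M,g)$, with the self-adjoint operators
$$
A_g:=D_g,\qquad A_h:=U_{g,h}^{-1}D_hU_{g,h},
$$
and the projections $E_j(R):=1_{[1/R,R]}(|A_j|)$, $R\geq1$. The space $C_c^\infty$ of smooth compactly supported sections is a core for both operators. On smooth forms one has $d_h^*=\mathscr B_l^{-1}d_g^*\mathscr B_{l+1}$. Hence
\begin{equation}\label{SAS}
A_h=SA_gS\ \text{ on }C_c^\infty,\qquad\text{where }S:=\mathscr B_l^{-1/2}\oplus\mathscr B_{l+1}^{1/2}.
\end{equation}
Put $G:=\sqrt\eta$. By \eqref{Bbound} we have the pointwise bounds
\begin{equation}\label{Sbound}
(1+\eta)^{-1}\leq S^{\pm2}\leq1+\eta,\qquad|S^{\pm1}-1|\leq\sqrt{1+\eta}-1\leq\min\{G,G^2\}.
\end{equation}
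The next two lemmas use only these facts. They therefore remain true when $(g,h,S)$ is replaced by $(h,g,S^{-1})$.

We write $\mathscr J^1$ for the trace class and $\HS$ for the Hilbert--Schmidt class. Multiplication operators have their maximal domains. When we say that a product such as $GE_j(R)$ is bounded or in $\HS$, this includes that it is everywhere defined. Since $G$ is closed, $GE_j(R)\in\HS$ holds as soon as $\sum\|Gu_n\|^2<\infty$ for an orthonormal basis $(u_n)$ of $\Ran E_j(R)$.

\begin{Lemma}\label{inter}
If $SE_h(R)$ and $S^{-1}E_h(R)$ are bounded, then $SE_h(R)$ maps into the domain of $A_g$, and $A_gSE_h(R)=S^{-1}A_hE_h(R)$.
\end{Lemma}

\begin{proof}
For $u\in\Ran E_h(R)$, both $Su$ and $S^{-1}A_hu$ are in $\mathscr H$. For $\varphi\in C_c^\infty$, \eqref{SAS} gives
$$
\langle A_g\varphi,Su\rangle=\langle A_hS^{-1}\varphi,u\rangle=\langle\varphi,S^{-1}A_hu\rangle.
$$
The claim follows because $C_c^\infty$ is a core for the self-adjoint operator $A_g$.
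\end{proof}

The following lemma is the main step.

\begin{Lemma}[Transfer lemma]\label{transfer}
Let $\Omega\subset M$ be a Borel set on which $\eta$ is bounded. Suppose that
$$
1_\Omega GE_g(R)\in\HS\quad\text{and}\quad1_{M\setminus\Omega}GE_h(R)\in\HS\qquad\text{for all }R\geq1.
$$
Then $GE_h(R)\in\HS$ for all $R\geq1$.
\end{Lemma}

\begin{proof}
We write $\equiv$ for equality of bounded operators modulo $\HS$. Choose $\kappa\geq1$ with $1+\eta\leq\kappa$ on $\Omega$. Let $N$ be multiplication by $S^{-2}$ on $\Omega$ and by $1$ elsewhere. Then
$$
\kappa^{-1}\leq N\leq\kappa,\qquad|N-1|\leq\sqrt\kappa\,1_\Omega G.
$$
Fix $R$ and put $F=E_h(R)$. The operators $L=A_hF$ and $L'=A_h^{-1}F$, defined by the spectral calculus, have norm at most $R$, and $LL'=F$. The operators
$$
Z:=SF,\qquad Y:=S^{-1}F
$$
are bounded, because $S^{\pm1}$ is bounded on $\Omega$ and $|S^{\pm1}|\leq1+G$ elsewhere. Lemma \ref{inter} gives
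\begin{equation}\label{ZY}
A_gZ=YL,\qquad Y=A_gZL'.
\end{equation}
Moreover, $Y-NZ=1_{M\setminus\Omega}(S^{-1}-S)F\in\HS$ by \eqref{Sbound} and the second hypothesis.

Now let $\Lambda=12\kappa^3R$, and split the spectrum of $A_g$ by
$$
P_-=1_{[0,1/\Lambda)}(|A_g|),\qquad P=E_g(\Lambda),\qquad P_+=1_{(\Lambda,\infty)}(|A_g|),\qquad Q=P_-+P_+.
$$
We claim that $X:=QZ$ is Hilbert--Schmidt. By the first hypothesis, $QNP=Q(N-1)P\in\HS$. Thus
\begin{equation}\label{QY}
QY\equiv QNZ\equiv QNX.
\end{equation}
The operators $K_+=A_g^{-1}P_+$ and $K_-=A_gP_-$ have norm at most $1/\Lambda$. From \eqref{ZY} and \eqref{QY},
$$
P_+X=K_+YL\equiv K_+NXL,\qquad P_-NX\equiv P_-Y=K_-XL'.
$$
Adding these relations, we obtain
\begin{equation}\label{fix}
TX\equiv K_+NXL+K_-XL',\qquad T:=(P_++P_-N)|_{\Ran Q}.
\end{equation}
The operator $T$ is triangular on $\Ran Q=\Ran P_-\oplus\Ran P_+$. Since $N_-:=P_-N|_{\Ran P_-}\geq\kappa^{-1}$, it is invertible, with
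$$
T^{-1}=P_++N_-^{-1}(P_--P_-NP_+),\qquad\|T^{-1}\|\leq1+\kappa+\kappa^2\leq3\kappa^2.
$$
Consider the linear map
$$
\Phi(V):=T^{-1}(K_+NVL+K_-VL')
$$
on bounded operators $V$ in $\mathscr H$. Both for the operator norm and for the Hilbert--Schmidt norm, $\Phi$ has norm at most $3\kappa^2(\kappa+1)R/\Lambda\leq1/2$. By \eqref{fix}, $X_0:=X-\Phi(X)\in\HS$. The series $\sum_{n\geq0}\Phi^n(X_0)$ converges to $X$ in operator norm, and it also converges in $\HS$. This proves the claim.

Finally, $1_\Omega S^{-1}$ and $1_\Omega G$ are bounded, and $Z=PZ+X$. Hence
$$
1_\Omega GF=(1_\Omega S^{-1})\big((1_\Omega GP)Z+(1_\Omega G)X\big)\in\HS.
$$
Together with the second hypothesis, this gives $GF\in\HS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectral}]
Let $l\in\{k-1,k\}\cap\{0,\dots,m-1\}$.

\emph{Step 1: both factors are Hilbert--Schmidt.} By the Hodge decomposition, $\mathscr E_{j,k}(R)=\mathscr E'\oplus\mathscr E''$, where $\mathscr E'$ and $\mathscr E''$ are the spectral subspaces of $d_j^*d_j$ and $d_jd_j^*$ for $[R^{-2},R^2]$. By polar decomposition, the range of $1_{[1/R,R]}(|D_j|)$ is $\mathscr E'\oplus d_j\mathscr E'$ if $l=k$, and $d_j^*\mathscr E''\oplus\mathscr E''$ if $l=k-1$. The maps $d_j:\mathscr E'\to d_j\mathscr E'$ and $d_j^*:\mathscr E''\to d_j^*\mathscr E''$ have inverses of norm at most $R$. As $U_{g,h}$ is unitary and commutes with scalar functions, it follows that
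$$
\|1_{M_j}GE_j(R)\|_{\HS}^2\leq R^2\int_{M_j}\eta\,e_{j,k}(\cdot,R)\,d\mu_j<\infty.
$$
Apply Lemma \ref{transfer} with $\Omega=M\setminus M_h\subset M_g$, and then with the roles of the metrics exchanged. This gives
\begin{equation}\label{both}
GE_g(R)\in\HS\quad\text{and}\quad GE_h(R)\in\HS\qquad\text{for all }R\geq1.
\end{equation}

\emph{Step 2: wave operators for $A_g^2$ and $A_h^2$.} We verify the hypotheses of Theorem \ref{birman}. Fix $R$ and write $E_j=E_j(R)$, $L_j=A_jE_j$ and $V_\pm=(S^{\pm1}-1)E_g$. By \eqref{Sbound} and \eqref{both}, $V_\pm\in\HS$. Also $S^{\pm1}-1=GC_\pm G$ with bundle endomorphisms satisfying $|C_\pm|\leq1$, so that
$$
E_hV_\pm=(GE_h)^*C_\pm(GE_g)\in\mathscr J^1.
$$
Lemma \ref{inter}, with the metrics exchanged, says that
\begin{equation}\label{key}
A_h(E_g+V_-)=L_g+V_+L_g.
\end{equation}
Multiplying by $E_h$, we get
$$
L_hE_g-E_hL_g=(E_hV_+)L_g-L_h(E_hV_-)\in\mathscr J^1.
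$$
Next let $z=\pm i$ and $\mathcal R_j=(A_j-z)^{-1}$. Subtract $z(E_g+V_-)$ from \eqref{key}, and multiply by $\mathcal R_h$ on the left and by $\mathcal R_g$ on the right. The result is
$$
(\mathcal R_h-\mathcal R_g)E_g=V_-\mathcal R_g-\mathcal R_h(V_+L_g-zV_-)\mathcal R_g\in\HS.
$$
By symmetry, $(\mathcal R_h-\mathcal R_g)E_h\in\HS$ as well. So $W_\pm(A_h^2,A_g^2,1)$ exist and are complete.

\emph{Step 3: the Hodge Laplacian.} Let $T_j$ denote either $d_j^*d_j$ or $d_jd_j^*$ on $k$-forms, with the same choice for both metrics. Unless it is zero, $T_j$ is a diagonal block of $D_j^2$ for one of our values of $l$. By Step 2, for every $u\in\Ran P_{\ac}(T_g)$ there are $v_\pm\in\Ran P_{\ac}(T_h)$ with
$$
\big\|U_{g,h}e^{-itT_g}u-e^{-itT_h}v_\pm\big\|\longrightarrow0\qquad(t\to\pm\infty).
$$
On $(\ker T_j)^\perp$ one has $e^{-itT_j}=e^{-itH^k_j}$. Moreover
$$
\Ran P_{\ac}(H^k_j)=\Ran P_{\ac}(d_j^*d_j)\oplus\Ran P_{\ac}(d_jd_j^*).
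$$
Thus $W_\pm(H^k_h,H^k_g,U_{g,h})$ exist. By symmetry so do $W_\pm(H^k_g,H^k_h,U_{g,h}^{-1})$. These are mutually inverse isometries between the absolutely continuous subspaces, which is completeness.

\emph{Step 4: change of identification} (cf.\ \cite{Gu} for functions). If $g\sim h$, then $I_{g,h}-U_{g,h}=U_{g,h}(\mathscr B_k^{1/2}-1)$ is bounded, and $|\mathscr B_k^{1/2}-1|\leq G$. By \eqref{both} this operator is compact on each $\mathscr E_{g,k}(R)$. For $u\in\mathscr E_{g,k}(R)\cap\Ran P_{\ac}(H_g^k)$ we have $e^{-itH^k_g}u\to0$ weakly, and so $(I_{g,h}-U_{g,h})e^{-itH^k_g}u\to0$ in norm. Such $u$ are dense in $\Ran P_{\ac}(H^k_g)$ as $R$ varies. Hence the two identifications give the same wave operators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take
$$
M_g=\{\eta>C_0\}\cup\{w_{g,k}\leq w_{h,k}\},\qquad M_h=\{\eta>C_0\}\cup\{w_{h,k}<w_{g,k}\}.
$$
On $\{\eta\leq C_0\}$ we have $d\mu_h=\mathscr B_0\,d\mu_g\leq(1+C_0)\,d\mu_g$. So \eqref{crit} and Theorem \ref{density} give the hypothesis of Theorem \ref{spectral}. If $g\sim h$, choose $C_0>\sup\eta$ and note that $\eta\leq\sqrt{1+C_0}\,\delta_{g,h}$.
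\end{proof}

\section{Proof of Theorem \ref{sharp}}

\begin{proof}[Proof of (a)]
We construct a chain of cells joined by shrinking necks, and change the lengths of the necks by a fixed factor. Let first $m=2$, with coordinates $(y,\theta)\in\IR\times\mathbb T$. Fix a smooth $1$-periodic function $q_0\not\equiv0$ with $0\leq q_0\leq1/2$ which vanishes on $[-1/4,1/4]$. Let $b\geq1$ be smooth, $1$-periodic, and equal to $1$ outside $\mathbb Z+[-1/8,1/8]$. Set
$$
q(y)=q_0(y)+\frac1{2\cosh2y}\in(0,1],\qquad g_b=q\,(b^2dy^2+d\theta^2).
$$
Crossing a period takes length at least $\int_0^1\sqrt{q_0}>0$, so $g_b$ is complete. We take $g=g_1$ and $h=g_b\sim g$, with $b$ chosen below. The estimates that follow hold for both metrics.

\emph{The integrals are finite.} Fourier expansion in $\theta$ decomposes $H_{g_b}$ into the operators
$$
L_\nu=-(qb)^{-1}\partial_y\,b^{-1}\partial_y+\nu^2/q\geq\nu^2\quad\text{in }L^2(\IR,qb\,dy),\qquad\nu\in\mathbb Z.
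$$
On each period one has $\sup|v|^2\leq C\int(|v'|^2+q_0|v|^2)\,dy$. Hence $\|v\|_\infty\leq C\|(L_\nu+1)^{1/2}v\|$, and
$$
\|e^{-sL_\nu}\|_{L^2\to L^\infty}\leq C\sup_{\lambda\geq\nu^2}(1+\lambda)^{1/2}e^{-s\lambda}.
$$
This is summable in $\nu$. So $\exp(-sH_{g_b})$ maps $L^2$ boundedly to $L^\infty$, and the heat kernel is bounded for every $s>0$.

On the band $\{|y-n|\leq1/4\}$, $n\in\mathbb Z$, the metric $e^{2|n|}g_b$ is equivalent to $dy^2+d\theta^2$ and has bounded derivatives, uniformly in $n$. Therefore the smaller band $\{|y-n|\leq1/8\}$ has area at most $Ce^{-2|n|}$, and $r_{g_b}\geq ce^{-|n|}$ on it. The bounded function $\delta_{g,h}$ is supported in the smaller bands. So for $0\leq\alpha<2$ the integrals in (a) are at most $C\sum_ne^{-(2-\alpha)|n|}<\infty$. The case $\alpha<0$ follows since $r_j\leq1$.

\emph{The spectra differ.} Only $L_0$ has spectrum below $1$. The equation $L_0v=\lambda v$ is the system
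$$
\begin{pmatrix}v\\v'/b\end{pmatrix}'=\begin{pmatrix}0&b\\-\lambda qb&0\end{pmatrix}\begin{pmatrix}v\\v'/b\end{pmatrix},\qquad qb=q_0+O(e^{-2|y|}).
$$
Its transfer matrix over $[n+1/4,n+5/4]$ is $\mathsf T_b(\lambda)+O(e^{-2|n|})$, where $\mathsf T_b(\lambda)\in SL_2(\IR)$ belongs to the periodic system with $q_0$ in place of $qb$. Since $b=1$ on $[1/4,3/4]$ and $q_0=0$ on $[3/4,5/4]$,
$$
\mathsf T_b=\begin{pmatrix}1&\beta\\0&1\end{pmatrix}\mathsf T_1,\qquad\operatorname{tr}\mathsf T_b=\operatorname{tr}\mathsf T_1+\beta\,(\mathsf T_1)_{21},\qquad\beta:=\int_0^1(b-1)\,dy.
$$
We have $\operatorname{tr}\mathsf T_1(\lambda)=2-\lambda\int_0^1q_0+O(\lambda^2)$, so $|\operatorname{tr}\mathsf T_1(\lambda_0)|<2$ for some $\lambda_0\in(0,1)$. The eigenvalues of $\mathsf T_1(\lambda_0)$ are then not real, which forces $(\mathsf T_1(\lambda_0))_{21}\neq0$. Choose $b$ with $\beta$ so large that $|\operatorname{tr}\mathsf T_b(\lambda_0)|>2$. Both inequalities persist on an open interval $\mathcal I\subset(0,1)$ around $\lambda_0$.

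We now use three standard facts.
\begin{itemize}
\item If invertible matrices $\mathsf T^{(n)}$ differ summably from an invertible diagonalizable matrix $\mathsf T$, then for every eigenpair $(\zeta,e)$ of $\mathsf T$ the recursion $x_{n+1}=\mathsf T^{(n)}x_n$ has a solution $\zeta^n(e+o(1))$ \cite{BL}.
\item For a Sturm--Liouville operator on a half-line, regular at the finite end and limit point at infinity, $\spec_{\ac}$ is the essential closure of the set of $\lambda$ without a subordinate solution \cite{GP}, \cite[Section 9.5]{Te}. A nonzero solution is subordinate if its weighted $L^2$-norm on $[0,y]$, divided by that of any independent solution, tends to $0$ as $y\to\infty$.
\item Cutting the line at a point changes the resolvent by an operator of finite rank, and so does not change $\spec_{\ac}$.
\end{itemize}
Let $\lambda\in\mathcal I$. For a solution $v$, the integral of $|v|^2qb$ over a period is comparable to the squared norm of its Cauchy data, uniformly in the period, because $q\geq q_0\not\equiv0$. For $g$, the eigenvalues of $\mathsf T_1(\lambda)$ are distinct and of modulus one. So every nonzero solution has $\int_0^y|v|^2q\asymp y$ as $y\to\infty$, and none is subordinate. For $h$, each end carries an exponentially decaying and an exponentially growing solution, and the first is subordinate. In both cases the ends are limit point. Thus
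$$
\mathcal I\subset\spec_{\ac}(H_g),\qquad\mathcal I\cap\spec_{\ac}(H_h)=\emptyset.
$$

For $m>2$, take the product of both metrics with the flat torus $\mathbb T^{m-2}$. The estimates above persist, and the part of the Laplacian below $1$ is unchanged.
\end{proof}

\begin{proof}[Proof of (b)]
Let $a\geq1$ be smooth with $a(y)=2|y|$ for $|y|\geq1$, and consider the complete metrics
$$
g=dy^2+e^{-2y^2}d\theta^2,\qquad h=a^2dy^2+e^{-2y^2}d\theta^2.
$$
In the coordinate $\tau=y^2$, both ends of $h$ are hyperbolic cusps $d\tau^2+e^{-2\tau}d\theta^2$. On such an end the rotation invariant part of the Laplacian is conjugate to $-\partial_\tau^2+1/4$, so $\spec_{\ac}(H_h)\supset[1/4,\infty)$.

The curvature of $g$ is $2-4y^2$, and $\eta=a^2-1$. Hence $\eta\,r_g^{-2}\leq C(1+y^4)$. The Fourier modes of $H_g$ are $-\partial_y^2+2y\partial_y+\nu^2e^{2y^2}$ in $L^2(\IR,e^{-y^2}dy)$. By the Feynman--Kac formula, their heat kernels are at most $e^{-s\nu^2}$ times the kernel for $\nu=0$, which is given by Mehler's formula. This yields
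$$
P^g_s(x,x)\,d\mu_g(x)\leq C_s\,e^{-y^2\tanh s}\,dy\,d\theta.
$$
Therefore $\int\eta\,w_{g,0}\,d\mu_g<\infty$. The same bound shows that $e^{-sH_g}$ has finite trace, so the spectrum of $H_g$ is discrete.
\end{proof}

\appendix
\section{A Birman type theorem}

The following variant of Birman's local trace class theorem \cite[Theorem XI.10]{RS} needs no relation between the domains and no information near the spectral point $0$. We derive it in the usual way from Pearson's theorem \cite[Theorem XI.7]{RS}: \emph{if $H_0,H_1$ are self-adjoint, $J$ is bounded and $H_1J-JH_0\in\mathscr J^1$ in the form sense, then $W_\pm(H_1,H_0,J)$ exist.}

\begin{Theorem}\label{birman}
Let $A_0,A_1$ be self-adjoint operators in a separable Hilbert space, and put $E_j(R)=1_{[1/R,R]}(|A_j|)$ and $L_j(R)=A_jE_j(R)$. Suppose that for all $R\geq1$:
\begin{itemize}
\item $L_1(R)E_0(R)-E_1(R)L_0(R)\in\mathscr J^1$;
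\item $\big((A_1-z)^{-1}-(A_0-z)^{-1}\big)E_j(R)$ is compact for $z=\pm i$ and $j=0,1$.
\end{itemize}
Then $W_\pm(A_1^2,A_0^2,1)$ exist and are complete.
\end{Theorem}

\begin{proof}
Fix $R$. For $f\in C_0(\IR)$ put $\Gamma(f)=(f(A_1)-f(A_0))E_0(R)$. Then
$$
\Gamma(f_1f_2)=f_1(A_1)\Gamma(f_2)+\Gamma(f_1)f_2(A_0).
$$
So the $f$ with $\Gamma(f)$ compact form a closed algebra. It contains $(\cdot\pm i)^{-1}$, and hence equals $C_0(\IR)$ by Stone--Weierstrass. Choose $f$ equal to $1$ on $\{1/R\leq|\lambda|\leq R\}$ and supported in $\{1/(2R)\leq|\lambda|\leq2R\}$. Then
\begin{equation}\label{sub}
(1-E_1(2R))E_0(R)=-(1-E_1(2R))\Gamma(f)\quad\text{is compact.}
\end{equation}

Let $J=E_1(2R)E_0(2R)$. By the first hypothesis $V:=A_1J-JA_0$ is of trace class, and so is
$$
A_1^2J-JA_0^2=L_1(2R)V+VL_0(2R).
$$
By Pearson's theorem, $W_\pm(A_1^2,A_0^2,J)$ exist. If $u\in\Ran E_0(R)\cap\Ran P_{\ac}(A_0^2)$, then $e^{-itA_0^2}u\to0$ weakly, and \eqref{sub} gives $(1-J)e^{-itA_0^2}u\to0$ in norm. So $e^{itA_1^2}e^{-itA_0^2}u$ converges as $t\to\pm\infty$. As $R$ varies, these $u$ are dense in $\Ran P_{\ac}(A_0^2)$, because that space is orthogonal to $\ker A_0$. Thus $W_\pm(A_1^2,A_0^2,1)$ exist.

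Taking the adjoint in the first hypothesis shows that the assumptions are symmetric in $A_0$ and $A_1$. So $W_\pm(A_0^2,A_1^2,1)$ exist as well, which gives completeness.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} Baumgarth, R.: \emph{Scattering theory for the Hodge Laplacian.} J. Geom. Anal. 32 (2022); arXiv:2007.06447.

\bibitem{BGM} Bei, F. \& G\"uneysu, B. \& M\"uller, J.: \emph{Scattering theory of the Hodge--Laplacian under a conformal perturbation.} J. Spectr. Theory 7 (2017), 235--267.

\bibitem{BL} Benzaid, Z. \& Lutz, D.A.: \emph{Asymptotic representation of solutions of perturbed systems of linear difference equations.} Stud. Appl. Math. 77 (1987), 195--221.

\bibitem{BG} Boldt, S. \& G\"uneysu, B.: \emph{Scattering theory and spectral stability under a Ricci flow for Dirac operators.} arXiv:2003.10204.

\bibitem{DK} Davis, C. \& Kahan, W.M.: \emph{The rotation of eigenvectors by a perturbation. III.} SIAM J. Numer. Anal. 7 (1970), 1--46.

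\bibitem{GP} Gilbert, D.J. \& Pearson, D.B.: \emph{On subordinacy and analysis of the spectrum of one-dimensional Schr\"odinger operators.} J. Math. Anal. Appl. 128 (1987), 30--56.

\bibitem{GW} Greene, R.E. \& Wu, H.: \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions.} Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 47--84.

\bibitem{Gr} Grigor'yan, A.: \emph{Heat kernel and analysis on manifolds.} AMS/IP Studies in Advanced Mathematics 47, 2009.

\bibitem{Gu} G\"uneysu, B.: \emph{Asymptotic equivalence of identification operators in geometric scattering theory.} Doc. Math. 29 (2024), 1367--1379.

\bibitem{GT} G\"uneysu, B. \& Thalmaier, A.: \emph{Scattering theory without injectivity radius assumptions, and spectral stability for the Ricci flow.} Ann. Inst. Fourier 70 (2020), 437--456; arXiv:1709.01612.

\bibitem{HPW} Hempel, R. \& Post, O. \& Weder, R.: \emph{On open scattering channels for manifolds with ends.} J. Funct. Anal. 266 (2014), 5526--5583.

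\bibitem{Li} Li, P.: \emph{Geometric analysis.} Cambridge Studies in Advanced Mathematics 134, 2012.

\bibitem{LS} Li, P. \& Schoen, R.: \emph{$L^p$ and mean value properties of subharmonic functions on Riemannian manifolds.} Acta Math. 153 (1984), 279--301.

\bibitem{LY} Li, P. \& Yau, S.-T.: \emph{On the parabolic kernel of the Schr\"odinger operator.} Acta Math. 156 (1986), 153--201.

\bibitem{MS} M\"uller, W. \& Salomonsen, G.: \emph{Scattering theory for the Laplacian on manifolds with bounded curvature.} J. Funct. Anal. 253 (2007), 158--206.

\bibitem{RS1} Reed, M. \& Simon, B.: \emph{The scattering of classical waves from inhomogeneous media.} Math. Z. 155 (1977), 163--180.

\bibitem{RS} Reed, M. \& Simon, B.: \emph{Methods of modern mathematical physics. III. Scattering theory.} Academic Press, 1979.

\bibitem{Shi} Shi, W.-X.: \emph{Deforming the metric on complete Riemannian manifolds.} J. Differential Geom. 30 (1989), 223--301.

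\bibitem{Str} Strichartz, R.S.: \emph{Analysis of the Laplacian on the complete Riemannian manifold.} J. Funct. Anal. 52 (1983), 48--79.

\bibitem{Te} Teschl, G.: \emph{Mathematical methods in quantum mechanics.} 2nd ed., Graduate Studies in Mathematics 157, AMS, 2014.

\bibitem{Ya} Yafaev, D.R.: \emph{Trace-class approach in scattering problems for perturbations of media.} arXiv:math/0403365.

\end{thebibliography}
\end{document}
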